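\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\RHom}{R\mathcal Hom}

\title{On a characterization of Fuchsian $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}
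Let $X$ be a complex manifold, $Y$ a smooth hypersurface and $\M$ an object of $D^b_{\rm coh}(\D_X)$. We do not assume $\M$ holonomic, so every system of linear analytic partial differential equations is allowed. Choose local coordinates $(t,y)=(t,y_1,\dots,y_m)$ with $Y=\{t=0\}$, put $\theta=t\partial_t$, and fix a rational number $\delta\geq0$. Let $\widehat\OO$ be the sheaf on $Y$ of formal series $\sum u_l(y)t^l$. Let $\OO^\delta$ be the subsheaf of those for which $\sum u_l(y)t^l/(l!)^\delta$ converges, and set
$$
\Q^\delta:=\widehat\OO/\OO^\delta,\qquad \Irr^\delta_Y(\M):=\RHom_{\D_X}(\M,\Q^\delta).
$$
For $\delta=0$ this is, up to a shift, Mebkhout's irregularity complex \cite{Me}. It is the cone of the Cauchy--Kovalevskaya morphism
$$
\RHom_{\D_X}(\M,\OO_X)|_Y\longrightarrow \RHom_{\D_Y}(i_Y^+\M,\OO_Y).
$$
Its vanishing means that formal and convergent solutions agree in every degree.

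Call a differential operator \emph{$\delta$-Fuchsian} if it has the form
$$
\theta^d+\sum_{a<d}b_a(y)\theta^a+\sum_{j\geq1}t^jQ_j(y,\theta,\partial_y),\qquad \ord Q_j\leq d+\delta j .
$$
Call $\M$ \emph{$\delta$-Fuchsian along $Y$} if every germ of a section of every $\mathcal H^i\M$ at a point of $Y$ is killed by such an operator. For $\delta=0$ these are the operators of Baouendi and Goulaouic \cite{BG} and the systems of Laurent and Monteiro Fernandes \cite{LMF}. These authors proved that the Fuchs condition is sufficient for the Cauchy--Kovalevskaya theorem, thereby extending the non-characteristic case \cite{K}. Our aim is to show that it is also necessary, in every Gevrey class.

\begin{theorem}\label{T1}
Let $\M\in D^b_{\rm coh}(\D_X)$. Then $\Irr^\delta_Y(\M)\simeq0$ if and only if $\M$ is $\delta$-Fuchsian along $Y$.
\end{theorem}

In dimension one, this is Fuchs's criterion in the form given by Malgrange \cite{Ma1} and Ramis \cite{R}. The holonomic case belongs to the comparison of algebraic and analytic slopes by Laurent and Mebkhout \cite{LM}. That comparison rests on constructibility and index formulas, which are lost when the solution spaces have infinite dimension. For determined evolution equations, necessary conditions go back to Mizohata \cite{Miz}; see \cite{Miy,MY} for systems. To my knowledge, necessity was not known for general systems, even when $\delta=0$.

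The starting point of this work is Teyssier's theorem \cite{T} that a holonomic complex is regular as soon as one irregularity complex, taken along the diagonal, vanishes. He observes that such a condition cannot be checked in practice. For hypersurfaces, Theorem \ref{T1} turns the vanishing of the irregularity into an algebraic condition. We do not treat higher codimension.

Here are two consequences. In the holonomic case, the first follows from Mebkhout's positivity theorem \cite{Me}.

\begin{cor}\label{C1}
Let $Z\subset X$ be a hypersurface, possibly singular, and let $\Q_Z$ be the quotient of the completion of $\OO_X$ along $Z$ by $\OO_X|_Z$. The condition $\RHom_{\D_X}(\M,\Q_Z)\simeq0$ holds for $\M\in D^b_{\rm coh}(\D_X)$ if and only if it holds for the dual of $\M$, and if and only if it holds for all coherent subquotients of the $\mathcal H^i\M$.
\end{cor}

\begin{cor}\label{C2}
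A nonzero differential operator is bijective on $\Q^\delta$ near a point of $Y$ if and only if it is the product of a unit, a power $t^l$ with $l\in\mathbb Z$, and a $\delta$-Fuchsian operator.
\end{cor}

We now describe the proof. In Section \ref{red}, the Fuchs condition is split into two conditions (A) and (B) on a lattice. The first asks for an indicial polynomial and the second concerns principal symbols. Both are stable under duality, and Theorem \ref{T1} reduces to the following statement.

\begin{theorem}\label{T2}
Let $\K$ be a bounded complex of right $\D_X$-modules near $0\in Y$, with coherent cohomology in degrees $\leq0$. If $\K\otimes^{L}_{\D_X}\Q^\delta\simeq0$, then every lattice of $(\mathcal H^0\K)_0$ satisfies {\rm (A)} and {\rm (B)}.
\end{theorem}

By adding parameters, we show in Section \ref{op} that the hypothesis persists for series in $t$ whose coefficients are operators of infinite order in $y$. This use of Cauchy kernels comes from Sato's description of $\D^\infty$; compare \cite{PS}. Condition (A) follows in \ref{secA} by a diagonal argument.

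For (B), let $P_1$ be a presentation matrix of the lattice, and consider the equation $P_1x=t^ke$, with $e$ a basis vector and $x$ divisible by $t^k$. The hypothesis and (A) provide a solution of size $k^{O(k)}$. The main estimate, Proposition \ref{lower}, says that if (B) fails, every solution has size at least $2^{k^{1+\sigma}/5}$ for some $\sigma>0$. It is proved with an approximate solution of the transposed system, in the tradition of the Lax--Mizohata method. The difficulty is that the system is overdetermined. We build the approximate solution by perturbing a split complex of commutative Banach modules, in the spirit of the continuity of division \cite{MN}.

\section{Notation and reminders}
\subsection{}\label{ringA}
We work with germs at $0\in Y$ unless stated otherwise, and write $\partial$ for $\partial_y$. Let $\A\subset\D_X$ be the ring generated by $\OO_X$, $\theta$ and $\partial$. Its elements are the convergent sums $\sum c_{ja\mu}(y)t^j\theta^a\partial^\mu$ with $a+|\mu|$ bounded. It is noetherian, $t\A=\A t$ and $\A[1/t]=\D_X[1/t]$. In particular the Artin--Rees lemma holds for the $t$-adic filtration.

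In $\overline\A:=\A/t\A=\D_Y[\theta]$ the element $\theta$ is central. The set $\Sigma$ of monic polynomials of $\OO_Y[\theta]$ is a two-sided Ore set, because $b^{s+1}Q\in\overline\A b$ when $Q$ has order $s$ in $\partial$, and symmetrically.

The $\delta$-Fuchsian operators are stable under products, conjugation by $t$ and, up to sign, transposition. Our algebraic statements therefore hold for left and right modules alike. Note also that $t$ is bijective on $\Q^\delta$.

\subsection{}\label{filt}
Choose $q\geq1$ with $q\delta\in\mathbb Z$. For $d\in\frac1q\mathbb Z$, let $L_d\A$ consist of the operators whose monomials satisfy $a+|\mu|-\delta j\leq d$. The graded ring is $\OO_X[\theta,\eta]$ if $\delta=0$ and $\OO_Y[t,\theta,\eta]$ otherwise. The Rees ring is noetherian, since its graded ring for the order is a commutative $\OO_X$-algebra of finite type.

The usual facts on good filtrations therefore apply to a finitely generated $\A$-module $G$. Two good filtrations are equivalent, and they induce good filtrations on submodules. The support of $\gr G$ does not depend on the filtration. It contains the corresponding supports for the subquotients of $G$ and for the $\Ext^i_\A(G,\A)$.

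\subsection{}\label{baire}
We use Banach's theorem in the following form. If a Fr\'echet space is the union of the images of countably many continuous linear maps from Fr\'echet spaces, then one of these maps is surjective and open.

\subsection{}\label{banach}
For $c=\sum c_\alpha y^\alpha$, put $\|c\|_r=\sum|c_\alpha|r^\alpha$. We write $\|c\|_2$ when all the radii equal $2$. Fix $r\in(0,1]^m$ and $\kappa\in[1,\infty)^m$. Let $w$ be a positive sequence with $w(n)\geq Rn\,w(n-1)$ for some $R\geq1$. Denote by $B(w)$ the Banach space of series $\sum\partial^\beta x_\beta(y)$ with norm $\sum\|x_\beta\|_r\kappa^\beta w(|\beta|)$. Differential operators in $y$ act on such series by left multiplication. We have
$$
c\,\partial^\beta=\sum_\gamma(-1)^{|\gamma|}\binom\beta\gamma\partial^{\beta-\gamma}c^{(\gamma)},\qquad \sum_\gamma\|c^{(\gamma)}\|_r/\gamma!\leq\|c\|_2 ,
$$
and hence
\begin{equation}\label{leib}
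\|c\,\partial^\beta y^\alpha-\partial^\beta c\,y^\alpha\|\leq R^{-1}\|c\|_2\,\|\partial^\beta y^\alpha\| .
\end{equation}

Two weights will be used. The weight $T^nn!$, for $T\geq1$, gives a space $B_T$ with norm $|\cdot|_T$. For $T'<T$, the map $\partial_i:B_T\to B_{T'}$ has norm at most $\kappa_iT'/(1-T'/T)$. The second weight is
\begin{equation}\label{weight}
w_{R,N}(n):=R^n(N+n)!/N!\ \leq\ (11/10)^N(11R)^nn!,
\end{equation}
where the inequality comes from expanding $(1+1/10)^{N+n}$. Finally, for $x=\sum t^lx_l$ with coefficients in a power of $B_T$ and for $\Lambda\geq1$, put
$$
[x]_{\Lambda,T}:=\sum_l\Lambda^{-l}(l!)^{-\delta}|x_l|_T .
$$

\section{Reduction of Theorem \ref{T1} to Theorem \ref{T2}}\label{red}
\subsection{Lattices}
Let $M$ be a finitely generated module over the germ of $\D_X$. A \emph{lattice} of $M$ is a finitely generated $\A$-submodule $G\subset M[1/t]$ with $G[1/t]=M[1/t]$. For any finitely generated $\A$-module $G$, consider the conditions
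\begin{enumerate}
\item[(A)] $G/tG$ is a $\Sigma$-torsion module;
\item[(B)] $\theta$ is nilpotent on $\gr G/t\gr G$.
\end{enumerate}
They pass to finite sums and to quotients. They also pass to submodules, by Artin--Rees for (A) and by \ref{filt} for (B). They hold for $\A/\A P$ when $P$ is $\delta$-Fuchsian.

\begin{lemma}\label{AB}
Let $G$ be a lattice of $M$. Then $M$ is $\delta$-Fuchsian if and only if $G$ satisfies {\rm (A)} and {\rm (B)}.
\end{lemma}
\begin{proof}
If $M$ is $\delta$-Fuchsian, then $G$ is a quotient of a finite sum of modules $\A/\A P$ with $P$ $\delta$-Fuchsian.

Conversely, assume (A) and (B), and let $u\in G$. To find a $\delta$-Fuchsian operator killing $u$, we may suppose $G=\A u$. Put $L_dG=(L_d\A)u$ and $L'_d=tL_{d+\delta}G$. Since $L'$ is a good filtration of $tG$, there is a constant $C$ with $tG\cap L_{d-C}G\subset L'_d$ for all $d$. By (B), some power $\theta^s$ maps $L_dG$ into $L'_{d+s}+L_{d+s-1/q}G$ for all $d$. Iterating, we find $\nu$ with
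$$
\theta^\nu u=x+x',\qquad x\in L'_\nu,\quad x'\in L_{\nu-C}G .
$$
By (A), there is $b\in\Sigma$, of degree $d$ say, with $bu\in tG$. Then $bx'=\theta^\nu bu-bx$ lies in $tG\cap L_{\nu+d-C}G\subset L'_{\nu+d}$. Thus $b\theta^\nu u\in L'_{\nu+d}$, and this relation is a $\delta$-Fuchsian equation for $u$.

By conjugation, every element of $M[1/t]$ satisfies such an equation. For $u\in M$ we therefore have $t^lPu=0$ with $P$ $\delta$-Fuchsian. The operator $\partial_t^lt^lP=(\theta+1)\cdots(\theta+l)P$ is $\delta$-Fuchsian and kills $u$.
\end{proof}

In particular $\D_X/\D_XP$ is $\delta$-Fuchsian when $P$ is. Hence a coherent module which is $\delta$-Fuchsian at $0$ is so near $0$.

\begin{corollary}\label{dual}
The $\delta$-Fuchsian modules are stable under subquotients and extensions. A complex $\M$ is $\delta$-Fuchsian if and only if $\M^*:=\RHom_{\D_X}(\M,\D_X)$ is.
\end{corollary}
\begin{proof}
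The first assertion follows from the definition. For the second, by biduality and d\'evissage, it suffices to show that $E=\Ext^i_\A(G,\A)$ satisfies (A) and (B) whenever the lattice $G$ does. Condition (B) follows from \ref{filt}. As $G$ has no $t$-torsion, $E/Et$ embeds in $\Ext^i_{\overline\A}(G/tG,\overline\A)$, which vanishes after inverting $\Sigma$.
\end{proof}

\subsection{Sufficiency}
The next lemma is classical; see \cite{BG} for $\delta=0$ and \cite{GT} for Gevrey estimates of this kind. We recall the argument.

\begin{lemma}\label{suff}
A $\delta$-Fuchsian operator is bijective on $\Q^\delta$. If $\mathcal N$ is a $\delta$-Fuchsian coherent right module, then $\mathcal N\otimes^L_{\D_X}\Q^\delta\simeq0$.
\end{lemma}
\begin{proof}
Write $P=b(y,\theta)+\sum t^jQ_j$ with $b$ monic of degree $d$. For $l\geq l_0$ we have $|b(y,l)|\geq l^d/2$ on a small polydisc, so $P$ is bijective on $t^{l_0}\widehat\OO$. It remains to see that $u\in t^{l_0}\widehat\OO$ lies in $\OO^\delta$ if $Pu$ does.

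Let $\lambda(y)\leq1$ be the distance to the boundary of the polydisc, and put $|v|_p=\sup\lambda^p|v|$. Nagumo's inequality gives $|\partial_iv|_{p+1}\leq 3(p+1)|v|_p$. Let $n\geq1$ bound the order of $P$, and put $v_l=|u_l|_{nl}$. The recursion for $u_l$ yields
$$
v_l\leq C^l(l!)^\delta+\sum_{j=1}^{l}C^jl^{\delta j}v_{l-j}.
$$
Since $l^j\leq 3^jl!/(l-j)!$, the sequence $v_l/(l!)^\delta$ grows at most geometrically.

Finally, $\mathcal N$ is locally a quotient of a sum of modules $\D_X/P\D_X$, with a $\delta$-Fuchsian kernel $\mathcal N'$. So $\Tor_0(\mathcal N,\Q^\delta)=0$ and $\Tor_{i+1}(\mathcal N,\Q^\delta)=\Tor_i(\mathcal N',\Q^\delta)$. We conclude by induction on $i$.
\end{proof}

\subsection{The reduction}
We have $\Irr^\delta_Y(\M)=\M^*\otimes^L_{\D_X}\Q^\delta$. This vanishes when $\M$ is $\delta$-Fuchsian, by \ref{dual} and \ref{suff}. Conversely, suppose that it vanishes. By Theorem \ref{T2} and \ref{AB}, the top cohomology module of $\M^*$ is $\delta$-Fuchsian near $0$. By \ref{suff}, the truncation of $\M^*$ which removes this module still satisfies the hypothesis. By induction $\M^*$ is $\delta$-Fuchsian, and so is $\M$ by \ref{dual}.

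\subsection{The two corollaries}
For Corollary \ref{C1}, write locally $Z=\{f=0\}$ and let $i:X\to\C\times X$ be the graph of $f$. Multiplication by $t-f$ is injective on formal and on convergent series in $t$. The substitution $t=f$ identifies its cokernels with the completion and the restriction of $\OO_X$ along $Z$. Hence
$$
\Irr^0_{\{t=0\}}(i_+\M)\simeq\RHom_{\D_X}(\M,\Q_Z)[-1].
$$
Since $i_+$ is exact and commutes with duality, Theorem \ref{T1} and \ref{dual} apply.

For Corollary \ref{C2}, sufficiency is \ref{suff}. Conversely, let $P$ be bijective on $\Q^\delta$. After multiplying by a power of $t$, we may suppose $P\in\A\setminus t\A$. Then $\A/\A P$ is a lattice of $\D_X/\D_XP$. By (A), the class of $P$ in $\overline\A$ divides an element of $\Sigma$. So this class lies in $\OO_Y[\theta]$ and has an invertible leading coefficient. Let $d$ be its degree. By (B), the symbol of $P$ in $\gr\A$ is not divisible by $t$. Hence $P\in L_d\A$, as required.

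\section{Series with operator coefficients}\label{op}
In this section $\K$ is as in Theorem \ref{T2}. We represent it near $0$ by a bounded complex of finite free modules in degrees $\leq0$.

\subsection{Parameters}
Let $y'$ be a variable in $\C^m$. Let $\widehat\OO'$ and $\OO'^\delta$ be the analogues of $\widehat\OO$ and $\OO^\delta$ on $Y\times\C^m$, with $\D_X$ acting on the variables $(t,y)$.

\begin{lemma}\label{param}
The map $\K\otimes\OO'^\delta\to\K\otimes\widehat\OO'$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $U$ be a polydisc centred at a point of $Y$. Consider the series for which $\sum u_lt^l/(l!)^\delta$ is holomorphic on $U$, and their inclusion in $\OO(U\cap Y)[[t]]$. Let $C(U)$ be the cone of this inclusion tensored with $\K$. It is a complex of Fr\'echet spaces. By hypothesis, its limit over a basis of polydiscs $U_n\subset U$ with the same centre is acyclic.

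Fix a degree. The pairs formed by a cocycle of $C(U)$ and a primitive of its restriction to $U_n$ form a Fr\'echet space. By \ref{baire}, for some $n$ this space surjects onto the cocycles. Holomorphic maps from a polydisc lift along a surjection of Fr\'echet spaces, because the completed tensor product with a nuclear Fr\'echet space is exact. So a cocycle depending holomorphically on $y'$ has a primitive on $U_n$ depending holomorphically on $y'$.
\end{proof}

\subsection{Kernels}\label{kern}
Let $\Delta\subset Y$ be a small closed polydisc centred at $0$, and let $\varepsilon>0$. Put $z=y'-y$ and
$$
S=\{(y,y'):\ y\in\Delta,\ |z_1|=\dots=|z_m|=\varepsilon\}.
$$
This compact set has a basis of Stein neighbourhoods. The sheaf $\OO'^\delta$ is isomorphic to the restriction of $\OO_{X\times\C^m}$, and $\widehat\OO'$ is resolved by a product of Dolbeault complexes. So neither has higher cohomology on $S$.

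Let $\widehat E_\varepsilon\subset\widehat\OO'(S)$ and $E_\varepsilon\subset\OO'^\delta(S)$ consist of the sections whose Laurent expansions in $z$ have only negative exponents. They are compatible direct summands as $\D_X(\Delta)$-modules. By \ref{param}, the complex $\K\otimes(\widehat E_\varepsilon/E_\varepsilon)$ is acyclic.

By a \emph{presentation} of a right $\A$-module $G$ we mean an exact sequence
\begin{equation}\label{pres}
\A^{r_2}\xrightarrow{P_2}\A^{r_1}\xrightarrow{P_1}\A^{r_0}\longrightarrow G\longrightarrow0,
\end{equation}
where the matrices act on the left of column vectors.

\begin{corollary}\label{exact}
Let \eqref{pres} be a presentation of a lattice of $(\mathcal H^0\K)_0$. For all small $\Delta$ and all $\varepsilon$, the sequence
$$
(\widehat E_\varepsilon/E_\varepsilon)^{r_2}\xrightarrow{P_2}(\widehat E_\varepsilon/E_\varepsilon)^{r_1}\xrightarrow{P_1}(\widehat E_\varepsilon/E_\varepsilon)^{r_0}\longrightarrow0
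$$
is exact.
\end{corollary}
\begin{proof}
Extend \eqref{pres} to a resolution $P$ by finite free modules. There is a chain map $\K_0[1/t]\to P[1/t]$ inducing the identity on $H^0$. Its cone is exact in degrees $\geq-1$, so it has a contracting homotopy in these degrees. The finitely many germs involved are defined near $\Delta$ if $\Delta$ is small. Now tensor with $\widehat E_\varepsilon/E_\varepsilon$, on which $t$ is bijective.
\end{proof}

\subsection{Normalization}\label{norm}
Given finitely many operators, we may dilate $t$ and $y$ so that their coefficients are holomorphic near the closed polydisc of radius $2$, and so that \ref{exact} holds with $\Delta=\{|y_i|\leq2\}$. We then say that the coordinates are \emph{normalized}.

Identify the kernel $a(y)\beta!\,z^{-\beta}/(z_1\cdots z_m)$ with the operator $a(y)\partial^\beta$. The action of $\D_Y$ becomes left multiplication. By Cauchy's inequalities, an element of $\widehat E_\varepsilon$ is a series $\sum t^la_{l\beta}\partial^\beta$ with $\|a_{l\beta}\|_2\leq C_l\,\varepsilon^{|\beta|}/\beta!$. On $E_\varepsilon$ one can take $C_l=C^{l+1}(l!)^\delta$.

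Fix $r,\kappa,T$ and take $\varepsilon$ small. By \eqref{leib} and $|\beta|!\leq m^{|\beta|}\beta!$, we obtain a map $\widehat E_\varepsilon\to B_T[[t]]$ compatible with the action of $\A$. Every $x\in E_\varepsilon$ then satisfies $[x]_{\Lambda,T}<\infty$ for some $\Lambda$.

\section{A lower bound for solutions when (B) fails}
\subsection{}
Let $G$ be a finitely generated right $\A$-module which does not satisfy (B). Take the presentation given by case II of Lemma \ref{adapted}. Dilate the coordinates so that its coefficients are holomorphic near the closed polydisc of radius $2$. Let $r,\kappa,c_0$ and $e$ be given by Lemma \ref{pert}. This section proves the following estimate.

\begin{proposition}\label{lower}
There are $T\geq1$ and $\sigma>0$ with the following property. For every $\Lambda\geq1$ and all large $k$, every $x\in t^kB_T[[t]]^{r_1}$ with $P_1x=t^ke$ satisfies
$$
[x]_{\Lambda,T}\geq2^{k^{1+\sigma}/5}.
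$$
\end{proposition}

\subsection{Choice of norms}
Write the degree of a basis vector $e_i$ as $(f_i,-j_i,n_i)$, and put $a_i=f_i-n_i$. Write the defect of a monomial of $P_1$ or $P_2$ as $(f,-J,n)$. There is $h\geq1$ with $|n|\leq h$ and $J\geq-h$ for all these monomials. Put
$$
\sigma=\frac1{2qh(h+2)},\qquad N=\lceil k^{1+\sigma}\rceil,\qquad\rho=k^{-(h+1)\sigma}.
$$
For $l\geq k$, make the identification
$$
t^l\partial^\beta y^\alpha e_i\ \longleftrightarrow\ l^{a_i}(k!/l!)^\delta\,t^{l-k}\eta^\beta y^\alpha e_i .
$$
In particular $t^ke$ corresponds to $e$. Let $R\geq1$ be a constant, to be fixed below. The weights
$$
\omega(j,n)=\rho^jw_{R,N}(n),\qquad\omega'(j,n)=2^{j+n}\omega(j,n)
$$
define, as in \ref{pert}, two $\ell^1$ norms $\|\cdot\|\leq\|\cdot\|'$. The second is the first with $(\rho,R)$ replaced by $(2\rho,2R)$. Operator norms can be tested on monomials.

\subsection{Comparison with the initial complex}
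Consider a term $c(y)t^j\theta^a\partial^\mu$ of defect $(f,-J,n)$ in the entry $(i',i)$ of $P_\nu$. It sends the monomial $x=t^l\partial^\beta y^\alpha e_i$ to $l^at^{l+j}c\,\partial^{\beta+\mu}y^\alpha e_{i'}$. Up to the error \eqref{leib}, this corresponds to multiplication by $c\,t^j\eta^\mu$ and by the scalar
\begin{equation}\label{scalar}
l^{f-n}(1+j/l)^{a_{i'}}\prod_{s=1}^j(1+s/l)^{-\delta}.
\end{equation}
Put $H=R(N+|\beta|)$. The term therefore multiplies the norm of $x$ by at most
\begin{equation}\label{size}
C(1+j)^C\|c\|_2\ \rho^J(H/l)^n\,l^f,
\end{equation}
with $C$ independent of $R$ and $k$. The sum of $(1+j)^C\|c\|_2$ over all the terms is finite.

Call $x$ \emph{interior} if $l\leq N$ and $|\beta|\leq N$. In that case $R\leq H/l\leq4Rk^\sigma$. As $k\to\infty$ with $R$ fixed, the terms contribute as follows.
\begin{enumerate}
\item Those with $f<0$ have $f\leq-1/q$. They contribute $O(k^{h(h+2)\sigma-1/q})=o(1)$.
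\item Those with $f=0$ and $J\geq1$ contribute $O(\rho k^{h\sigma})=o(1)$.
\item Those with $f=J=0$ and $n\leq-1$ contribute at most $C/R$.
\item Those of defect zero are finite in number, and for them \eqref{scalar} is $1+O(1/k)$. By \eqref{leib}, their sum differs from $p_\nu$ by at most $C/R+o(1)$.
\end{enumerate}
Define $\widetilde P_\nu$ to be $P_\nu$ on interior monomials and $p_\nu$ on the others. We now fix $R$ so large that, for all large $k$, the operators $\widetilde P_\nu-p_\nu$ have norm at most $c_0$ for both $\|\cdot\|$ and $\|\cdot\|'$.

Suppose that $x$ is not interior, and put $s=l-k+|\beta|$. Then $s\geq N-k$ and $\|x\|\leq2^{-s}\|x\|'$. The sum of the quantities \eqref{size} is at most a fixed power of $s$. Hence, for large $k$ and every vector $x$,
\begin{equation}\label{err1}
\|(P_1-\widetilde P_1)x\|\leq2^{-N/2}\|x\|' .
\end{equation}
We also have
\begin{equation}\label{err2}
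\|\widetilde P_1\widetilde P_2x\|\leq C\,2^{-N/2}\|x\|' .
\end{equation}
For an interior monomial, this follows from \eqref{err1}, since $P_1P_2=0$ gives $\widetilde P_1\widetilde P_2x=(\widetilde P_1-P_1)\widetilde P_2x$. For the other monomials it follows from $\|x\|\leq2^{-N/2}\|x\|'$.

\subsection{Proof of \ref{lower}}
Lemma \ref{pert} gives a linear form $\Phi$ and an operator $S_1$, bounded for both norms independently of $k$, with
$$
|\Phi(t^ke)|\geq1/2,\qquad\Phi\widetilde P_1=\Phi\widetilde P_1\widetilde P_2S_1 .
$$
By \eqref{err1} and \eqref{err2}, we have $|\Phi(P_1x)|\leq C2^{-N/2}\|x\|'$ whenever $\|x\|'$ is finite. So $P_1x=t^ke$ forces $\|x\|'\geq2^{N/2}/(2C)$.

Take $T=25R$. By \eqref{weight} and $11/10<2^{1/4}$,
$$
w_{2R,N}(n+n_i)\leq C\,2^{N/4}T^nn! .
$$
Once $2\rho\Lambda\leq1/2$, we also have $(k!)^\delta l^{a_i}(2\rho)^{l-k+j_i}\leq k^{Ck}\Lambda^{-l}$ for all $l\geq k$. Therefore
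$$
\|x\|'\leq k^{Ck}\,2^{N/4}\,[x]_{\Lambda,T}.
$$
Since $k\log k=o(N)$, the proposition follows. \qed

\section{Proof of Theorem \ref{T2}}
Let $G$ be a lattice of $(\mathcal H^0\K)_0$, with a presentation \eqref{pres}. Since $G$ has no $t$-torsion, the reductions $\overline P_\nu$ modulo $t$ form a presentation of $G/Gt$. We write $\overline P_\nu(l)$ for their values at $\theta=l$. Thus $P_\nu(t^lx)\equiv t^l\overline P_\nu(l)x$ modulo $t^{l+1}$.

\subsection{Condition (A)}\label{secA}
Suppose that (A) fails. Let $Q_1,Q_2$ be the presentation of $G/Gt$ given by case I of Lemma \ref{adapted}. Choose comparison maps in both directions between the presentations $Q$ and $\overline P$. Choose also homotopies from their composites to the identity, in homological degrees $0$ and $1$. Normalize the coordinates for all these data, and take $r,\kappa,c_0$ from Lemma \ref{pert}.

For $R\geq1$, put $B_+=\bigcap_NB(w_{R,N})$. This space is stable under $\D_Y(\Delta)$, and it contains $B_{11R}$ by \eqref{weight}. Let $V$ be the space of linear forms on $B_+$ which are bounded for one of the norms $B(w_{R,N})$.

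\begin{lemma}\label{level}
There are $R$ and $k_1$ such that, for all $l\geq k_1$, the sequence
$$
V^{r_0}\xrightarrow{\ \circ\overline P_1(l)\ }V^{r_1}\xrightarrow{\ \circ\overline P_2(l)\ }V^{r_2}
$$
is exact in the middle, and its first map is not injective.
\end{lemma}
\begin{proof}
By the comparison maps, it suffices to treat $Q_1,Q_2$. Let $(n_i,a_i)$ be the degree of $e_i$. Identify $\partial^\beta y^\alpha e_i$ with $l^{a_i}\eta^\beta y^\alpha e_i$, and use the weight $\omega=w_{R,N}$. The shifts $n_i$ change this weight by polynomial factors, so they do not change $V$.

Write the defects as $(n,g)$, let $h\geq1$ bound all the $g$, and take any $N\geq l^{h+1}$. A term with $n\leq-1$ has norm at most $Cl^h/N\leq C/l$. A term with $n=0$ and $g\leq-1$ has norm at most $C/l$. By \eqref{leib}, the terms of defect zero differ from $p_\nu$ by at most $C/R$.

So for suitable $R$ and $k_1$, Lemma \ref{pert} applies to $\widetilde P_\nu=Q_\nu(l)$ for all $l\geq k_1$ and all $N\geq l^{h+1}$. Here $Q_1(l)Q_2(l)=0$, so $\Phi$ is a nonzero form with $\Phi Q_1(l)=0$. If $vQ_2(l)=0$, choose $N$ so large that $v$ is bounded. Then $v=(vS_0)Q_1(l)$.
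\end{proof}

For every $k\geq k_1$, we construct a linear form
$$
u^{(k)}\Bigl(\sum t^lx_l\Bigr)=\sum_{l=k_1}^ku_l^{(k)}(x_l),\qquad u_l^{(k)}\in V^{r_0},\quad u_k^{(k)}\neq0,
$$
which vanishes on $P_1(t^{k_1}B_+[[t]]^{r_1})$. Start with a nonzero $u_k^{(k)}$ such that $u_k^{(k)}\overline P_1(k)=0$. Suppose that the components of index $>l$ have been chosen, and that their sum $u$ vanishes on $P_1(t^{l+1}B_+[[t]]^{r_1})$. The form $v(x)=u(P_1t^lx)$ belongs to $V^{r_1}$. It satisfies $v\overline P_2(l)=0$, because $P_1P_2=0$. By \ref{level} we can write $v=-u_l^{(k)}\overline P_1(l)$, and the descending induction continues.

Choose $\varepsilon$ as in \ref{norm} for $T=11R$. Let $M_k>0$ bound the norms of the $u_l^{(k)}$ on $B_T^{r_0}$. Choose monomials $\psi_k=\partial^\beta y^\alpha e_i$ with $u^{(k)}_k(\psi_k)\neq0$. We can then choose scalars $\gamma_k$, one after the other, so that the series $g=\sum_{k\geq k_1}\gamma_kt^k\psi_k$ of $\widehat E_\varepsilon^{r_0}$ satisfies
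$$
|u^{(k)}(g)|\geq M_k(k!)^{\delta+1}\qquad\text{for all }k\geq k_1 .
$$
By \ref{exact}, we have $g=P_1x+g'$ with $x\in\widehat E_\varepsilon^{r_1}$ and $g'\in E_\varepsilon^{r_0}$. We may suppose $x$ divisible by $t^{k_1}$, by absorbing its first terms in $g'$. Then
$$
|u^{(k)}(g)|=|u^{(k)}(g')|\leq M_kC^{k+1}(k!)^\delta ,
$$
which is impossible for large $k$. Hence (A) holds.

\subsection{Condition (B)}
Suppose that (B) fails, and take for \eqref{pres} the presentation given by case II of \ref{adapted}. By (A), the sequence formed by $\overline P_2$ and $\overline P_1$ splits after inverting $\Sigma$. So there are matrices $\tau_0,\tau_1$ over $\Sigma^{-1}\overline\A$ with
\begin{equation}\label{split}
\overline P_1\tau_0=1,\qquad\tau_0\overline P_1+\overline P_2\tau_1=1 .
\end{equation}
Normalize the coordinates for these data. There is $k_0$ such that for $l\geq k_0$, the $\tau_\nu(l)$ are matrices of differential operators of bounded order. Their coefficients are holomorphic on a fixed neighbourhood of $\Delta$ and have norm $\|\cdot\|_2$ at most $l^C$. Let $T$ and $e$ be as in \ref{lower}.

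\begin{lemma}\label{upper}
There are $\Lambda$ and $C$ such that, for all large $k$, the equation $P_1x=t^ke$ has a solution $x\in t^kB_T[[t]]^{r_1}$ with $[x]_{\Lambda,T}\leq k^{Ck}$.
\end{lemma}
\begin{proof}
Choose $\varepsilon$ as in \ref{norm} for $2T$, and let $g\in t^{k_0}E_\varepsilon^{r_0}$. By \eqref{split} and recursion on the powers of $t$, we have $g=P_1\widehat x$ with $\widehat x\in t^{k_0}\widehat E_\varepsilon^{r_1}$. By \ref{exact}, $\widehat x=P_2x'+x$ with $x\in E_\varepsilon^{r_1}$, and we may suppose $x'$ divisible by $t^{k_0}$. Thus $g=P_1x$ with $x\in t^{k_0}E_\varepsilon^{r_1}$.

Apply this to the Banach space of series $g=\sum_{k\geq k_0}\gamma_kt^ke$ with $\sum|\gamma_k|<\infty$. For each integer $\Lambda\geq1$, the pairs $(g,x)$ with $x\in t^{k_0}B_{2T}[[t]]^{r_1}$, $P_1x=g$ and $[x]_{\Lambda,2T}<\infty$ form a Banach space. By \ref{baire}, there are $\Lambda$ and $C$ such that for every $k\geq k_0$ we can solve
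$$
P_1x=t^ke,\qquad x\in t^{k_0}B_{2T}[[t]]^{r_1},\qquad[x]_{\Lambda,2T}\leq C .
$$

It remains to make $x$ divisible by $t^k$. Suppose that $x$ is divisible by $t^l$, with $k_0\leq l<k$. Then $\overline P_1(l)x_l=0$. By \eqref{split}, the series
$$
x-P_2\bigl(t^l\tau_1(l)x_l\bigr)
$$
is another solution, and it is divisible by $t^{l+1}$. At each such step, lower the index of the space $B_{T'}$ by $T/k$, starting from $T'=2T$. A step involves a bounded number of derivatives, each of which costs a factor $O(k)$ by \ref{banach}. So it multiplies the norm by at most $k^C$. There are fewer than $k$ steps, which gives the bound.
\end{proof}

For large $k$, Lemma \ref{upper} contradicts Proposition \ref{lower}. Hence (B) holds, and Theorem \ref{T2} is proved. \qed

\section{Two auxiliary lemmas}
\subsection{}
We consider two rings, with degrees ordered lexicographically.
\begin{enumerate}
\item[I.] The ring $\overline\A$, where $c(y)\theta^a\partial^\mu$ has degree $(|\mu|,a)$.
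\item[II.] The ring $\A$, where $c(y)t^j\theta^a\partial^\mu$ has degree $(a+|\mu|-\delta j,-j,|\mu|)$.
\end{enumerate}
Suppose that the basis vectors of a presentation are given degrees. The \emph{defect} of a monomial in the entry $(i',i)$ of one of the two matrices is its degree plus $\deg e_{i'}-\deg e_i$. Let $p_1,p_2$ be obtained from these matrices by keeping the monomials of defect zero, and by replacing $\partial$ by $\eta$ and $\theta$ by $1$. They are matrices over $\OO_Y[\eta]$ in case I and over $\OO_Y[t,\eta]$ in case II.

\begin{lemma}\label{adapted}
Let $G$ be a finitely generated right module. Assume that it is not $\Sigma$-torsion in case {\rm I}, and that it does not satisfy {\rm (B)} in case {\rm II}. Then $G$ has a presentation with the following properties.
\begin{enumerate}
\item The degrees of the basis vectors are degrees of monomials, and they are zero for the free module mapping onto $G$. All defects are $\leq0$.
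\item $\ker p_1=\im p_2$.
\item Some nonzero linear form $\varphi$ on $\C^{r_0}$ kills the columns of $p_1(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to initial forms amounts to taking successive graded objects. In case I we filter by the order in $\partial$, then by the degree in $\theta$. In case II we filter by $L$, then $t$-adically, then by the degree in $\eta$. All the Rees rings involved are noetherian.

Let $K$ be a submodule of a finite free module whose basis vectors have degrees. At each stage, finitely many elements of $K$ give generators of the Rees module of the induced filtration. Collect the elements from all the stages, and assign to each its own degree. This gives a surjection from a finite free module onto $K$ which is strict at every stage. Hence the initial module of its kernel is the kernel of its initial map.

Apply this to the relations among a set of generators of $G$, and then to the kernel so obtained. We get (1), and an exact sequence of initial matrices whose cokernel is the iterated graded module of $G$. Since $\theta-1$ is injective on every graded module, setting $\theta=1$ preserves exactness. This gives (2).

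At $t=\eta=0$, the cokernel of $p_1$ is $G'/(\theta-1)G'$, for the following finitely generated graded $\OO_Y[\theta]$-module $G'$.

In case II, $G'$ is the $\OO_Y[\theta]$-submodule of $\gr G/t\gr G$ spanned by the generators. If $\theta$ were nilpotent on $G'$, then (B) would hold.

In case I, $G'$ is the graded module, for the degree in $\theta$, of the $\OO_Y[\theta]$-submodule $G''$ of $G$ spanned by the generators. If $\theta$ were nilpotent on $G'$, then $G''$ would be finite over $\OO_Y$. It would be killed by an element of $\Sigma$, by Cayley--Hamilton, and $G$ would be $\Sigma$-torsion.

So in both cases $G'/(\theta-1)G'$ is a nonzero finite $\OO_Y$-module. Nakayama's lemma gives (3).
\end{proof}

\subsection{}
Keep the notation of \ref{adapted}. Let $j_i$ and $n_i$ be the degrees in $t$ and $\partial$ attached to $e_i$; in case I the variable $t$ is absent and $j_i=0$. Give $t^j\eta^\beta y^\alpha e_i$ the bidegree $(j+j_i,|\beta|+n_i)$. The matrices $p_\nu$ preserve bidegrees. For a positive function $\omega$ of the bidegree with $\omega(0,0)=1$, let $F_0,F_1,F_2$ be the $\ell^1$ spaces on the monomials of the three free modules, with
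$$
\|t^j\eta^\beta y^\alpha e_i\|=\omega(j+j_i,|\beta|+n_i)\,\kappa^\beta r^\alpha .
$$

\begin{lemma}\label{pert}
There are $r\in(0,1]^m$, $\kappa\in[1,\infty)^m$, a constant $c_0>0$ and a basis vector $e$ of $F_0$, all independent of $\omega$, with the following property. Let $\widetilde P_\nu:F_\nu\to F_{\nu-1}$ satisfy $\|\widetilde P_\nu-p_\nu\|\leq c_0$ for $\nu=1,2$. Then there are linear maps $\Phi:F_0\to\C$, $S_0:F_0\to F_1$ and $S_1:F_1\to F_2$ with
$$
|\Phi(e)|\geq1/2,\qquad\Phi\widetilde P_1=\Phi\widetilde P_1\widetilde P_2S_1 .
$$
If $\widetilde P_1\widetilde P_2=0$, then $S_0\widetilde P_1+\widetilde P_2S_1=1$. The norms of $\widetilde P_\nu,\Phi,S_0,S_1$ are bounded by a constant independent of $\omega$ and of the $\widetilde P_\nu$. If the hypothesis holds for two weights $\omega\leq\omega'$, the same maps serve for both.
\end{lemma}
\begin{proof}
We use the privileged neighbourhood theorem in Malgrange's form \cite[\S1]{Ma2}. Given finitely many matrices $p_\nu$ of convergent power series, it provides $\C$-linear maps $\lambda_\nu$ with $p_\nu\lambda_\nu p_\nu=p_\nu$, and arbitrarily small polyradii for which all the $\lambda_\nu$ are bounded in the $\ell^1$ norm.

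By flatness, $\ker p_1=\im p_2$ over $\C\{t,\eta,y\}$. So $s_0=\lambda_1$ and $s_1=\lambda_2(1-\lambda_1p_1)$ satisfy
$$
p_1s_0p_1=p_1,\qquad s_0p_1+p_2s_1=1 .
$$
Replace $s_0,s_1$ by their components which preserve bidegrees. The identities persist and the $\ell^1$ norms do not increase. The norm of a map preserving bidegrees is unchanged when the weight is multiplied by a function of the bidegree. We may therefore rescale the radii of $\eta$ to get $\kappa_i\geq1$, and $p_1,p_2,s_0,s_1$ are bounded independently of $\omega$.

Choose $c_0$ with $c_0\|s_0\|\leq1/4$ and $c_0\|s_1\|\leq1/4$. Define by Neumann series
$$
U_0=\bigl(1+(\widetilde P_1-p_1)s_0\bigr)^{-1},\qquad U_1=\bigl(1+(\widetilde P_2-p_2)s_1\bigr)^{-1}.
$$
Then $1=s_0p_1U_1+\widetilde P_2s_1U_1$ and $U_0\widetilde P_1s_0p_1=p_1$. Hence
$$
U_0\widetilde P_1=p_1U_1+U_0\widetilde P_1\widetilde P_2s_1U_1 .
$$
View $\varphi$ as a form on $F_0$ by evaluation at the origin, so that $\varphi p_1=0$. Rescale it so that $\|\varphi\|=1=\varphi(e)$ for a basis vector $e$. Since $\|U_0-1\|\leq1/3$, the maps $\Phi=\varphi U_0$, $S_0=s_0U_0$ and $S_1=s_1U_1$ have the required properties.
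\end{proof}

\end{document}
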